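\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\Nb}{\overline N}
\newcommand{\db}{\bar d}
\newcommand{\eb}{\bar e}

\begin{document}

\title{Odd cliques and joins of triangle-free graphs in Ramsey-Tur\'an theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C35.}
\keywords{Ramsey-Tur\'an theory, odd cliques, independence number, Andr\'asfai graphs.}

\begin{abstract}
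Let $\ex_\ell(n,s)$ be the largest size of a $K_\ell$-free graph of order $n$ with
independence number at most $s$. L\"uders and Reiher proved that
$\ex_{2r+1}(n,\alpha n)=(1-1/r+\alpha+o(1))\binom n2$ when $\alpha$ is small enough in
terms of $r$. We show that this formula holds if and only if $\alpha\le 1/(3r)$ or
$\alpha=k/((3k-1)r)$ for some positive integer $k$. Our main result goes beyond the threshold
$1/(3r)$. There is an absolute constant $\gamma>0$ such that for all $r$ and large $s$ we can
determine $\ex_{2r+1}(n,s)$ exactly whenever $(3-\gamma)rs\le n\le (3s-1)r$, and also near each
of the above exceptional points with $k\ge2$. In these cases every extremal graph is a join of
$r$ triangle-free graphs.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{T} identifies the densest $K_\ell$-free graphs, and these graphs are
covered by $\ell-1$ independent sets. Ramsey-Tur\'an theory, surveyed by Simonovits and
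S\'os~\cite{SS}, asks how many edges are lost when large independent sets are forbidden too.
Its basic objects are the numbers
\[
\ex_\ell(n,s)=\max\{e(G)\colon v(G)=n,\ G\not\supseteq K_\ell,\ \alpha(G)\le s\}
\]
and the densities $f_\ell(\alpha)=\lim_{n\to\infty}\ex_\ell(n,\alpha n)/\binom n2$.

For $\ell\ge4$ most of our knowledge concerns small $\alpha$. Erd\H os and S\'os~\cite{ES}
found $\lim_{\alpha\to0}f_\ell(\alpha)$ for odd $\ell$, and the even case was completed by
Erd\H os, Hajnal, S\'os, and Szemer\'edi~\cite{EHSS}. Building on work of Fox, Loh, and
Zhao~\cite{FLZ}, L\"uders and Reiher~\cite{LR} computed $f_\ell(\alpha)$ for all $\alpha$ that are
small enough in terms of $\ell$. For odd cliques their answer is
\begin{equation}\label{eq:LR}
f_{2r+1}(\alpha)=1-\frac1r+\alpha\,.
\end{equation}
The problem of treating larger values of $\alpha$ was raised by \L uczak, Polcyn, and
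Reiher~\cite{LPR1,LPR2}, and it is the subject of this article.

For triangles the problem is older. Put $x_k=3-1/k$ for $k\ge1$ and call these numbers
\emph{critical}. Define $\beta\colon[2,\infty)\to\mathbb R$ by
\[
\beta(x)=k(k+1)(x-x_k)(x_{k+1}-x)\quad\text{for }x\in[x_k,x_{k+1}]
\]
and $\beta(x)=0$ for $x\ge3$. For $n\ge 2s$ set
\[
g(n,s)=\tfrac12\bigl(ns-\beta(n/s)s^2\bigr)\,.
\]
Constructions of Brandt~\cite{B} give $f_3(\alpha)=\alpha$ for $\alpha\le1/3$. For $2s\le n<3s$,
suitable blow-ups of the Andr\'asfai graphs $\Gamma_k$ show that $\ex_3(n,s)\ge g(n,s)$,
see~\cite{LPR1}. Andr\'asfai's conjecture asserts equality. It was verified for $n/s\le 5/2$
in~\cite{A}, for $n/s\le 11/4$ in~\cite{LPR1,LPR3}, and for $n/s$ just below a critical number
in~\cite{LPR2}. A proof of the whole conjecture is announced in~\cite{LPR4}.

The \emph{join} of several disjoint graphs is formed by adding all edges between different ones.
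A join of $r$ triangle-free graphs is $K_{2r+1}$-free, and each of its independent sets lies in
a single factor. So for $n\ge 2rs$ we are led to
\[
h_r(n,s)=\max\Bigl\{\sum_{i<j}n_in_j+\sum_{i}g(n_i,s)\colon n_1+\dots+n_r=n\Bigr\}\,,
\]
where the $n_i\ge 2s$ are integers, and to the following prediction.

\begin{conj}\label{conj:main}
If $2rs\le n\le(3s-1)r$, then $\ex_{2r+1}(n,s)=h_r(n,s)$.
\end{conj}

The critical numbers cut the range of $n/(rs)$ into infinitely many intervals. For every $r$ and
large $s$, our main result proves the conjecture on all but a bounded number of them, and on
both sides of every critical number except $x_1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ with the following property. Let $r$, $s$, $n$ be
positive integers with $r\le\gamma s$ and $n\le(3s-1)r$. Suppose that
\[
n\ge(3-\gamma)rs\qquad\text{or}\qquad |n-x_krs|\le\gamma s\ \text{ for some }k\ge2\,.
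\]
Then $\ex_{2r+1}(n,s)=h_r(n,s)$, and every extremal graph is a join of $r$ triangle-free graphs.
\end{theorem}

In particular, for $\frac1{3r}<\alpha<\frac1{(3-\gamma)r}$ we have
\begin{equation}\label{eq:density}
f_{2r+1}(\alpha)=1+\alpha-\alpha^2\min\Bigl\{\sum_{i=1}^r\bigl(m_i^2+\beta(m_i)\bigr)\colon
m_i\ge2,\ \sum_{i=1}^r m_i=\frac1\alpha\Bigr\}\,.
\end{equation}
The optimal factors need not have equal orders, as we shall see at the end of the article.
Our second result covers all smaller $\alpha$ and determines exactly where~\eqref{eq:LR} is true.

\begin{theorem}\label{thm:linear}
For all $r\ge1$ and $\alpha\in(0,1]$ we have $f_{2r+1}(\alpha)\le1-1/r+\alpha$. Equality holds if
and only if $\alpha\le\frac1{3r}$ or $\alpha=\frac{k}{(3k-1)r}$ for some integer $k\ge1$.
\end{theorem}

We do not prove Conjecture~\ref{conj:main} on the remaining intervals, and we have not computed
a value of $\gamma$.

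The results of~\cite{LPR2} rest on the classification of triangle-free graphs with minimum degree
above $n/3$, due to Brandt and Thomass\'e~\cite{BT}. Its analogue for $K_\ell$-free graphs, proved
by Goddard and Lyle~\cite{GL}, needs minimum degree above $(2\ell-5)n/(2\ell-3)$. For $r\ge2$ the
graphs in Theorem~\ref{thm:main} are sparser than that, so their structure has to be found by other
means. Our starting point is the counting argument behind Fajtlowicz's inequality
$\alpha\ge2n/(\Delta+\omega+1)$, see~\cite{F}. Joins of pentagons also appear in a related
minimum degree problem of Brandt, which was recently solved by Hou and Wang~\cite{HW}.

The article is organised as follows. Section~\ref{sec:linear} proves the inequality in
Theorem~\ref{thm:linear}. In Section~\ref{sec:tri} we establish Andr\'asfai's bound in a form that
tolerates triangles. Section~\ref{sec:links} shows that a graph for which the inequality is nearly
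tight has an induced triangle-free subgraph of the size expected of a factor. In
Section~\ref{sec:joins} we split off such subgraphs one at a time and then compare the resulting
approximate join with a true one. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Weights and maximum cliques}\label{sec:linear}

Unless stated otherwise, $G$ is a graph with vertex set $V$ and $\alpha(G)\le s$, and each vertex
has \emph{weight} $1/s$. We write $\wt A$ for the weight of $A\subseteq V$ and $\int_A\phi$ for the
weighted sum of a function $\phi$ over $A$. Let $\Nb(v)=V\setminus N(v)$ be the set of
\emph{non-neighbours} of $v$; note that it contains $v$. Put
\[
d_A(v)=\wt{N(v)\cap A}\,,\quad \db_A(v)=\wt{\Nb(v)\cap A}\,,\quad
\eb(A,B)=\int_A\db_B\,,\quad Q(A)=\eb(A,A)\,.
\]
We omit the subscript $V$. Thus independent sets have weight at most $1$, and
$Q(V)=(v(G)^2-2e(G))/s^2$. A set is \emph{triangle-free} if it induces a triangle-free graph.

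Given a maximum clique $I$ and $a\in I$, let $V_a=V_a(I)$ be the common neighbourhood of
$I\setminus\{a\}$. The following is immediate from the maximality of $|I|$.

\begin{fact}\label{f:private}
Each set $V_a$ is independent and consists of the vertices whose only non-neighbour in $I$ is $a$.
Every vertex outside these sets has at least two non-neighbours in $I$. \qed
\end{fact}

We combine this fact, which underlies~\cite{F}, with a reweighting in the manner of Motzkin and
Straus~\cite{MS}. For $f\colon V\to\mathbb R$ put $Mf(v)=f(v)+\int_{\Nb(v)}f$.

\begin{lemma}\label{l:MS}
For every $X>0$ and every $f\ge0$ we have
\[
\int f\cdot Mf-2X\int f+\tfrac12X^2\omega(G)\ge0\,.
\]
\end{lemma}

\begin{proof}
The left side attains a minimum over $f\ge0$. Let $f$ be a minimiser; we may assume that its
support $S$ is non-empty. Then $Mf=X$ on $S$, so it suffices to show $2\int f\le X\omega(G)$.
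Among the maximum cliques of $G[S]$ choose $I$ maximising $\sum_{a\in I}f(a)$, and form the sets
$V_a$ in $G[S]$. Any $u\in V_a$ can replace $a$ in $I$. Hence $f(u)\le f(a)$, and
$\int_{V_a}f\le f(a)$. Fact~\ref{f:private} now gives
\[
X|I|=\sum_{a\in I}Mf(a)\ge\sum_{a\in I}\Bigl(\int_{V_a}f+\int_{\Nb(a)}f\Bigr)\ge2\int f\,.\qedhere
\]
\end{proof}

Taking $f=1$ we see that
\[
F_X(G)=Q(V)-(2X-1)\wt V+\tfrac12X^2\omega(G)
\]
is non-negative. For $X=n/(rs)$ this yields
\begin{equation}\label{eq:linear}
\ex_{2r+1}(n,s)\le\frac{r-1}{2r}n^2+\frac{ns}2\,.
\end{equation}
In the complement, this is Fajtlowicz's inequality with the average degree in place of the maximum
degree, a statement proposed by Bertram and Hor\'ak (see~\cite{KP}). To our recollection it has
recently been proved by Abiad, Kumar, and Pragada through an inequality of Motzkin-Straus type, and
we claim no priority for~\eqref{eq:linear}. What we need is information on the cases of near
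equality.

\begin{cor}\label{c:degrees}
Let $X\in[2,3]$ and $0<\gamma\le1$, and let $q=\omega(G)\ge1$. If $F_X(G)\le\gamma^3q/8$, then the
vertices with $\db(v)\le X-1+\gamma$ have total weight at least $(X/2-\gamma)q$.
\end{cor}

\begin{proof}
For $X'=2\wt V/q$ we have $\frac q2(X-X')^2=F_X(G)-F_{X'}(G)\le\gamma^3q/8$. Hence
$\wt V\ge(X/2-\gamma/4)q$. Let $S$ be the set of vertices with $\db(v)>X-1+\gamma$ and let
$\kappa=\gamma/(X+\gamma)$. On $S$ we have $\db+1-X\ge\kappa(\db+1)$. So Lemma~\ref{l:MS}, applied
to $f=1-\kappa\mathbf 1_S$, gives
\[
F_X(G)\ge2\kappa\int_S(\db+1-X)-\kappa^2\int_S(\db+1)\ge\kappa^2\int_S(\db+1)
\ge\frac{\gamma^2}4\wt S\,.
\]
Therefore $\wt S\le\gamma q/2$.
\end{proof}

\section{Andr\'asfai's bound in the presence of triangles}\label{sec:tri}

The factors of an approximate join may contain triangles. We shall destroy them by deleting edges,
which can create larger independent sets. For this reason we need the following strengthening of
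Andr\'asfai's conjecture, which is the case $H=G$.

\begin{theorem}\label{thm:tri}
Let $G$ be a graph on $n\ge2s$ vertices with $\alpha(G)\le s$. If $H$ is a spanning subgraph of $G$
all of whose neighbourhoods are independent in $G$, then $e(H)\le g(n,s)$.
\end{theorem}

In particular, every triangle-free set $L$ with $\wt L\ge2$ satisfies
\begin{equation}\label{eq:beta}
\int_L(1-d_L)\ge\beta(\wt L)\,.
\end{equation}

The proof uses the disjointness graph of the largest independent sets. This graph is the
\emph{fortress} of~\cite{LPR3}, and the plan of applying a theorem of Brandt-Thomass\'e type to an
auxiliary graph is described in~\cite{LPR4}. Here Lagrange multipliers will supply weights to which
the original theorem of~\cite{BT} applies. Another proof of that theorem is in~\cite{LPR4}; for
the second sentence below see~\cite[Sections~3 and~4]{LPR2}.

\begin{theorem}[Brandt and Thomass\'e]\label{thm:BT}
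A maximal triangle-free graph of order $n$ with minimum degree above $n/3$ is a blow-up, with
non-empty classes, of an Andr\'asfai graph or a Vega graph. Each of these graphs has, for some
$i\ge1$, an $i$-regular blow-up of order $3i-1$ with non-empty classes.
\end{theorem}

\begin{cor}\label{c:BT}
Let $F$ be a maximal triangle-free graph with positive vertex weights $\mu$ of total weight $M$,
and let $j\ge1$. If all neighbourhoods have $\mu$-weight above $M/x_{j+1}$, then some neighbourhood
has $\mu$-weight at least $M/x_j$.
\end{cor}

\begin{proof}
Approximating $\mu$ by rational weights, we find a blow-up of $F$ to which Theorem~\ref{thm:BT}
applies. So for some $i\ge1$ there are positive weights $\nu$ on $F$, of total weight $x_i$, that
give every neighbourhood the weight $1$. Then $M=\sum_v\nu(v)\mu(N(v))$. The hypothesis forces
$x_i<x_{j+1}$, that is $x_i\le x_j$, and the claim follows by averaging.
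\end{proof}

We also use a weighted form of a lemma of Hajnal~\cite{Haj}.

\begin{fact}\label{f:Hajnal}
Consider a graph with non-negative vertex weights in which independent sets have weight at most
$1$. Let $A$ and $B$ be the union and the intersection of a non-empty family of independent sets of
weight $1$. Then $\wt A+\wt B\ge2$, and every independent set $K$ satisfies
$\wt{K\cap A}+\wt B-\wt{K\cap B}\le1$.
\end{fact}

\begin{proof}
The second statement holds because $(K\cap A)\cup B$ is independent. It shows that adding a set
$K$ of weight $1$ to the family does not decrease $\wt A+\wt B$, which gives the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The case $n\ge3s$ is trivial, so let $n/s\in[x_j,x_{j+1}]$ and $c=j(j+1)$. In this proof we allow
arbitrary weights. A \emph{system} consists of a finite graph $G$, a spanning subgraph $H$ whose
neighbourhoods are independent in $G$, and weights $w\ge0$ under which every independent set of $G$
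has weight at most $1$. Let $m$ be the total weight and let $d(v)\le1$ be the weight of $N_H(v)$.
Put
\[
u=m-x_j\,,\qquad\delta=1-cu\,,\qquad\Psi(w)=u\delta-\int(1-d)\,.
\]
It suffices to show that the supremum $\psi$ of $\Psi$ over all systems is not positive. Assume
$\psi>0$. Let $\eps>0$ be small; implicit constants depend only on $j$ and $\psi$.

Choose a system with weights $w_0$ and $\Psi(w_0)>\psi-\eps^2$. For each non-empty independent set
$Y$ of $G$ add a vertex $v_Y$ of weight zero, joined to $Y$ in both graphs. Join $v_Y$ and $v_{Y'}$
in $G$, but not in $H$, whenever $Y\cap Y'=\varnothing$. This is again a system, because the sets
$Y$ containing an old vertex $v$ meet each other and avoid $N_H(v)$.

As in Ekeland's variational principle, let $w$ maximise $\Psi(w)-\eps\sum_v|w(v)-w_0(v)|$ over the
polytope of admissible weights on the enlarged graphs. From now on all quantities refer to $w$.
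The new vertices have total weight at most $\eps$, and $\Psi(w)>\psi-\eps^2$. In particular,
$u,\delta\in[\psi/2,1]$ and $x_{j+1}-m=\delta/c$.

The partial derivative of $\Psi$ at a vertex $v$ is $2(\delta-1+d(v))$. So the optimality
conditions provide a family of independent sets $K$ of weight $1$ and multipliers $\mu_K>0$ such
that $\mu(v)=\sum_{K\ni v}\mu_K$ satisfies
\begin{align}
\mu(v)&\ge\delta-1+d(v)-\eps&&\text{for all }v\,,\label{eq:kkt1}\\
\mu(v)&\le\delta-1+d(v)+\eps\le\delta+\eps&&\text{whenever }w(v)>0\,.\label{eq:kkt2}
\end{align}
Hence $M=\sum_K\mu_K=\int\mu$ satisfies $M\le m\delta+3\eps$ and
\begin{equation}\label{eq:M}
M=m\delta-\int(1-d)+O(\eps)=x_j\delta+\psi+O(\eps)\,.
\end{equation}

Let $F$ be the graph on this family in which disjoint sets are adjacent. It is triangle-free,
because $m<3$. Given a member $K$, let $Y$ be the set of its old vertices. In $G$ the vertex $v_Y$
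is adjacent to all of $K$, so every member containing $v_Y$ is disjoint from $K$. Since
$d(v_Y)\ge1-\eps$, we infer from~\eqref{eq:kkt1} that
\begin{equation}\label{eq:Fdeg}
\mu(N_F(K))\ge\delta-2\eps>M/x_{j+1}\,.
\end{equation}
Extend $F$ to a maximal triangle-free graph $F^+$ on the same vertex set. By Corollary~\ref{c:BT}
some member $P$ has $\mu(N_{F^+}(P))\ge M/x_j$.

Let $A$ and $B$ be the union and the intersection of the members of $N_F(P)$, and put $t=3-m$. As
$\wt A\le m-1$, Fact~\ref{f:Hajnal} gives $\wt B\ge t>0$. Let
$\mathcal K=N_{F^+}(P)\setminus N_F(P)$. Applying~\eqref{eq:kkt2} on $B$ and
using~\eqref{eq:Fdeg}, we obtain
\[
\mu(N_F(P))\le\delta+\eps\qquad\text{and}\qquad\sum_{K\in\mathcal K}\mu_K\wt{K\cap B}\le3\eps\,.
\]
By~\eqref{eq:M} the first estimate implies $\mu(\mathcal K)\ge\psi/4$. So some $K\in\mathcal K$ has
$\wt{K\cap B}=O(\eps)$. Using both parts of Fact~\ref{f:Hajnal} we get
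\[
\wt{K\cap P}\ge1-\wt{K\cap A}-(m-1-\wt A)\ge t-O(\eps)\,.
\]

Since $KP$ is an edge of $F^+$, the families $N_F(K)$ and $N_F(P)$ are disjoint. None of their
members meets $K\cap P$, so $\mu(v)\le M-2\delta+4\eps$ on that set. Let $E=3\delta-M$, and note
that $E\ge t\delta-3\eps>0$. Together with~\eqref{eq:kkt2} we arrive at
\[
E-t\delta=\int(\delta-\mu)\ge tE-O(\eps)\,.
\]
On the other hand, $E=\delta/j-\psi+O(\eps)$ by~\eqref{eq:M}, and $(1-t)/j\le t$ because
$m\le x_{j+1}$. It follows that $(1-t)\psi=O(\eps)$. As $1-t\ge u\ge\psi/2$, this is absurd for
small $\eps$.
\end{proof}

\section{Links of maximum cliques}\label{sec:links}

\subsection{Statements.} In a join of $r$ triangle-free graphs of weight $X$ and degree $1$ we have
$\db=X-1$ and $\wt V=X\omega/2$. The next lemma recovers one factor from an approximate version of
these two properties. It is important that $\gamma$ does not depend on the clique number.

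\begin{lemma}\label{l:block}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all $X\in[2+\eps,3]$.
If $G$ is non-empty, $\db(v)\le X-1+\gamma$ for all $v$, and $\wt V\ge(X/2-\gamma)\omega(G)$, then
$G$ has a triangle-free set of weight at least $X-\eps$.
\end{lemma}

\begin{cor}\label{c:block}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all $X\in[2+\eps,3]$.
If $G$ is non-empty and $F_X(G)\le\gamma\omega(G)$, then there is a triangle-free set $L$ with
\[
\bigl|\wt L-X\bigr|\le\eps\,,\qquad\text{and}\qquad
d_L(v)\ge1-2\eps\,,\quad\db_{V\setminus L}(v)\le2\eps\quad\text{for all }v\in L\,.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:block} to the subgraph induced by the vertices counted in
Corollary~\ref{c:degrees}. We get a triangle-free set $L$ with $\wt L\ge X-\eps$ on which
$\db\le X-1+\eps$. For $v\in L$ we have $\db(v)=\wt L-d_L(v)+\db_{V\setminus L}(v)$ and
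$d_L(v)\le1$, and all assertions follow.
\end{proof}

\subsection{Proof of Lemma~\ref{l:block}.}
Assume that for some $\eps$ there is a sequence of counterexamples with $\gamma\to0$. The numbers
$s$, $X$, and $q=\omega(G)$ may vary along the sequence. Terms $o(1)$ tend to zero along it,
uniformly in all other choices. \emph{Almost all} means all but a proportion $o(1)$, and we use
Markov's inequality without comment. We may assume $\db\le2+\gamma\le5/2$.

A \emph{flag} is a pair $(I,a)$ consisting of a maximum clique $I$ and a vertex $a\in I$. We shall
average over all flags, much as in Molloy and Reed's treatment of the fractional chromatic
number~\cite{MR}. For distinct $a,b\in I$ let $V_{ab}=V_{ab}(I)$ be the set of vertices whose
non-neighbours in $I$ are exactly $a$ and $b$. The \emph{link}
\[
L_{ab}=V_a\cup V_b\cup V_{ab}
\]
is the common neighbourhood of $J=I\setminus\{a,b\}$, and so it depends on $J$ only. It is
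triangle-free, each of its edges extends $J$ to a maximum clique, and $N(b)\cap L_{ab}=V_a$.

Let $T_a$ be the set of non-neighbours of $a$ that have at least three non-neighbours in $I$. Then
$\Nb(a)$ is the disjoint union of $V_a$, $T_a$, and the sets $V_{ab}$. Fact~\ref{f:private} gives
$\sum_a(\db(a)+\wt{V_a})\ge2\wt V+\frac13\sum_a\wt{T_a}$. Hence every maximum clique satisfies
\begin{equation}\label{eq:err}
\sum_{a\in I}\Bigl[\bigl(X-1+\gamma-\db(a)\bigr)+\bigl(1-\wt{V_a}\bigr)+\tfrac13\wt{T_a}\Bigr]
\le3\gamma q\,.
\end{equation}
All three terms are non-negative. So for almost all flags
\begin{equation}\label{eq:typical}
\wt{V_a}=1-o(1)\,,\qquad\wt{T_a}=o(1)\,,\qquad\sum_{b\ne a}\wt{V_{ab}}=X-2+o(1)\,.
\end{equation}

Our first task is to show that the last sum is not spread over many small links. Fix
$\theta\in(0,1/10)$. Call a pair $ab$ in $I$ \emph{thin} if $\wt{L_{ab}}\le2+\theta/2$, and
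\emph{thick} otherwise.

\begin{claim}\label{cl:thin}
The average over all flags $(I,a)$ of $\sum_{b\colon ab\text{ thin}}\wt{V_{ab}}$ is at most
$10\theta+o(1)$.
\end{claim}

\begin{proof}
Let $Y$ be the union of the sets $V_{ab}$ over the thin pairs of $I$. We need to show that the
average of $\wt Y$ over all $I$ is at most $(5\theta+o(1))q$. For $b\in I$ put
\begin{align*}
W_b&=\{u\colon u\in V_{ab}\text{ and }d_{V_a}(u)\ge\theta\text{ for some thin pair }ab\}\,,\\
R_b&=\{b'\in V_b\colon\db_{V_a}(b')\ge\theta\text{ for some thin pair }ab\}\,.
\end{align*}
By~\eqref{eq:err} the non-neighbours of those $a\in I$ with $\wt{V_a}<1-\theta$ have total weight
$o(q)$. Remove them and all sets $W_b$ from $Y$, and call the remainder $Y'$. A vertex
$u\in Y'\cap V_{ab}$ has $\db_{V_a\cup V_b}(u)\ge2-4\theta$, and therefore
$\db_{Y'}(u)\le5\theta$. Choosing a clique in $Y'$ greedily we see that $\wt{Y'}\le5\theta q$. It
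remains to show that the average of $\sum_b\wt{W_b}$ is $o(q)$.

We first find an independent subset of $W_b$ of weight at least $\theta\wt{W_b}/20$. Select each
vertex of $\bigcup_{a\ne b}V_a$ independently with probability $1/(10s)$. Call a selected vertex
\emph{free} if it is adjacent to all other selected vertices. Each $V_a$ has at most one free
vertex; if it has one, let this vertex replace $a$ in $I\setminus\{b\}$. We obtain a clique of order
$q-1$, whose common neighbourhood is independent. A vertex $u\in W_b\cap V_{ab}$ lies in this
common neighbourhood provided that some $a'\in N(u)\cap V_a$ is the only selected vertex of
$\Nb(a')\cup\Nb(u)$. For different $a'$ these events are disjoint, and each of them has probability
at least $\frac1{10s}(1-\frac5{10})$. So $u$ succeeds with probability at least $\theta/20$, and
the desired subset exists.

There is no edge between $W_b$ and $V_b\setminus R_b$. Indeed, if $u\in W_b\cap V_{ab}$ is adjacent
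to $b'\in V_b$, then $N(u)\cap V_a\subseteq\Nb(b')$, as $L_{ab}$ is triangle-free. Adding
$V_b\setminus R_b$ to our independent set we conclude that
\begin{equation}\label{eq:Wb}
\theta\wt{W_b}/20\le1-\wt{V_b}+\wt{R_b}\,.
\end{equation}

Finally, let $b'\in R_b$, with $a$ as in the definition, and consider the maximum clique $I'$
obtained by replacing $b$ by $b'$. In $I'$ the pair $ab'$ is thin and $\wt{V_{ab'}}\ge\theta$. For
any such pair one of $V_a(I')$ and $V_{b'}(I')$ has weight at most $1-\theta/4$. By~\eqref{eq:err}
at most $12\gamma q/\theta$ vertices of $I'$ have this property, and each of them is in at most
$5/(2\theta)$ such pairs. So given $I'$ there are at most $60\gamma q/\theta^2$ choices for $b'$,
and then at most $s$ choices for $b\in V_{b'}(I')$. Hence the average of $\sum_b\wt{R_b}$ is at most
$60\gamma q/\theta^2$. Together with~\eqref{eq:err} and~\eqref{eq:Wb} this proves the claim.
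\end{proof}

Call $b\in I$ a \emph{partner} of $a$ if $\wt{L_{ab}}\ge2.4$.

\begin{claim}\label{cl:two}
For almost all flags $(I,a)$ the vertex $a$ has exactly two partners $b$ and $c$, and
$V_a\cup V_{ab}\cup V_{ac}$ covers $\Nb(a)$ up to weight $o(1)$. Moreover, $V_a$, $V_b$, $V_c$ have
weight $1-o(1)$, and both links $L\in\{L_{ab},L_{ac}\}$ satisfy $\wt L=5/2+o(1)$ and
$\int_L(1-d_L)=o(1)$.
\end{claim}

\begin{proof}
Let $N$ be the number of flags. A thick pair has $\wt{V_{ab}}\ge\theta/2$, so each vertex of $I$ is
in at most $5/\theta$ thick pairs. By~\eqref{eq:err}, the sum of $1-\wt{V_b}$ over all triples
$(I,a,b)$ with $ab$ thick is $o(N)$.

Group these triples according to $J=I\setminus\{a,b\}$. A group corresponds to the ordered edges
$(a,b)$ of one link $L$, and $\wt{V_b}=d_L(a)$. On $L$ we have
$1\ge d_L\ge\wt L-2-\gamma\ge\theta/4$, and in particular $\wt L\le4$. So the average of
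$1-\wt{V_b}$ over the group is
\[
\frac{\int_Ld_L(1-d_L)}{\int_Ld_L}\ge\frac\theta{16}\int_L(1-d_L)\,.
\]
It follows that for almost all flags every thick pair $ab$ has $\wt{V_b}=1-o(1)$ and
$\int_L(1-d_L)=o(1)$, where $L=L_{ab}$. By~\eqref{eq:beta} this forces $\wt L\ge5/2-o(1)$, so that
$b$ is a partner of $a$ and $\wt{V_{ab}}=\wt L-2+o(1)\ge1/2-o(1)$.

The notion of a partner does not involve $\theta$, and $\theta$ was arbitrary. Thus
Claim~\ref{cl:thin} shows that for almost all flags the non-partners contribute $o(1)$ to the sum
in~\eqref{eq:typical}. Since $\eps\le X-2\le1$, there are one or two partners. A single partner
would have a link of weight $X-o(1)$, which does not exist in a counterexample. So there are two,
and both have $\wt{V_{ab}}=1/2+o(1)$.
\end{proof}

We call the flags described by Claim~\ref{cl:two} \emph{good}.

\begin{claim}\label{cl:pent}
Let $(I,a)$ be good and let $b$ be a partner of $a$. Then $L=L_{ab}$ contains disjoint sets $C_i$,
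$i\in\mathbb Z_5$, of weight $1/2+o(1)$, such that the neighbourhood in $L$ of every vertex of
$C_i$ equals $C_{i-1}\cup C_{i+1}$ up to weight $o(1)$. Moreover, almost all $z\in V_{ab}$ satisfy
$\db_{V_a}(z)=1/2+o(1)$.
\end{claim}

\begin{proof}
After deleting from $L$ a set of weight $o(1)$ that contains neither $a$ nor $b$, all degrees are
$1-o(1)$. By a theorem of H\"aggkvist~\cite{Hag}, a triangle-free graph of order $n$ with minimum
degree above $3n/8$ has a homomorphism to the pentagon. Let $C_i$ be the fibres of such a
homomorphism. None of them is empty, because bipartite subgraphs have weight at most $2$. So each
of the independent sets $C_{i-1}\cup C_{i+1}$ has weight $1-o(1)$, which yields the first
assertion. If $a\in C_1$ and $b\in C_2$, say, then up to weight $o(1)$ we have $V_a=C_1\cup C_3$
and $V_{ab}=C_4$. This yields the second.
\end{proof}

It remains to see that these pentagons cannot fit together. No vertex of a maximum clique has more
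than six partners. So among the triples $(I,a,b)$ in which $b$ is a partner of $a$, almost all have
a good flag $(I,a)$. Hence we can fix a clique $J$ of order $q-2$ whose common neighbourhood $L$
has weight at least $2.4$, and such that $(J\cup\{a,b\},a)$ is good for almost all ordered edges
$(a,b)$ of $L$. Call these edges \emph{good}, and let the sets $C_i\subseteq L$ be as in
Claim~\ref{cl:pent}. For $a\in L$ and $z\notin L$ put
\[
O(a)=\Nb(a)\setminus L\qquad\text{and}\qquad P(z)=\Nb(z)\cap L\,.
\]

For a good edge $(a,b)$ let $c=c(a,b)\in J$ be the second partner of $a$. Then $O(a)$ equals
$V_{ac}$ up to weight $o(1)$, and so $\wt{O(a)}=1/2+o(1)$. Claim~\ref{cl:pent}, applied to the
partner $c$, shows that almost all $z\in O(a)$ satisfy
\begin{equation}\label{eq:star}
b\notin P(z)\qquad\text{and}\qquad\wt{P(z)\cap N(b)}=1/2+o(1)\,.
\end{equation}
Consider all triples $(a,b,z)$ where $(a,b)$ is an ordered edge of $L$ and $z\in O(a)$. Giving each
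the weight $s^{-3}$, their total weight is bounded, and those violating~\eqref{eq:star} have weight
$o(1)$. So there is a set $Z$ of third entries, accounting for all triples up to weight $o(1)$,
such that for each $z\in Z$ almost all triples ending in $z$ satisfy~\eqref{eq:star}.

We contend that for every $z\in Z$ the set $P(z)$ equals some $C_i$ up to weight $o(1)$. Otherwise
choose offending vertices $z$ along a subsequence on which each $\wt{P(z)\cap C_i}$ tends to a
limit $p_i$. By~\eqref{eq:star} some $p_i$ is positive. Whenever $p_i>0$, almost all
$b\in C_{i-1}\cup C_{i+1}$ satisfy~\eqref{eq:star}, whence
\[
p_{i-1}=p_{i+1}=0\qquad\text{and}\qquad p_{i-2}=p_{i+2}=1/2-p_i\,.
\]
The indices $i-2$ and $i+2$ are consecutive in $\mathbb Z_5$, so $p_{i-2}$ and $p_{i+2}$ cannot
both be positive. Thus $p_i=1/2$ and the other limits vanish, which proves our contention.

Split $Z$ accordingly into five sets $Z_i$. As each $z\in Z$ has $\wt{P(z)}=1/2+o(1)$, the weight
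of $Z$ is bounded. Double counting now shows that for almost all $a\in C_i$ the set $O(a)$ equals
$Z_i$ up to weight $o(1)$. In particular, $\wt{Z_i}=1/2+o(1)$.

For each $i$ choose such vertices $a\in C_{i-1}$ and $a'\in C_{i+1}$, together with $b\in C_i$, so
that $(a,b)$ and $(a',b)$ are good edges. Whether $c\in J$ is a partner of $a$ depends only on the
common neighbourhood of $(J\cup\{b\})\setminus\{c\}$, and the same goes for $a'$. Hence
$c(a,b)=c(a',b)$, and for almost all vertices of $Z_{i-1}\cup Z_{i+1}$ this is the only
non-neighbour in $J$. Going once around the pentagon, we find a single $c\in J$ which is
non-adjacent to almost all of $Z$. So $\db(c)\ge5/2-o(1)$, contrary to $\db(c)\le2+\gamma$. This
proves Lemma~\ref{l:block}. \qed

\section{Approximate joins}\label{sec:joins}

\subsection{Statements.} Throughout this section $\eps=10^{-5}$.

\begin{dfn}
An \emph{approximate join with $r$ factors} in $G$ consists of disjoint sets
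$U_1,\dots,U_r\subseteq V$ and triangle-free sets $L_i\subseteq U_i$ such that
\[
\wt{L_i}\ge5/2-\eps\,,\qquad\wt{U_i\setminus L_i}\le5\eps\,,\qquad
d_{L_i}\ge1-2\eps\ \text{ on }L_i\,.
\]
Its \emph{error} is $\wt{V\setminus\bigcup_iU_i}+\sum_{i<j}\eb(U_i,U_j)$.
\end{dfn}

For large $r$ the quantity $F_X$ need not be small on extremal graphs, because their factors can
have different critical weights. We therefore modify it. Call a closed interval
$[X_-,X_+]\subseteq[5/2,3]$, possibly a single point, \emph{admissible} if there is no critical
number in its interior. For such an interval and all $m\ge2$ we have
\begin{equation}\label{eq:adm}
(m-X_-)(X_+-m)\le(X_+-X_-)\beta(m)\,.
\end{equation}
This is clear unless $X_-<m<X_+$, and then it holds because $yz/(y+z)$ increases with $y$ and $z$.
Let $X$ be the midpoint of the interval, and for $A\subseteq V$ put
\[
\Phi(A)=Q(A)-(2X-1)\wt A+\tfrac12X_-X_+\,\omega(G[A])\,.
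\]

\begin{lemma}\label{l:peel}
There is an absolute constant $\gamma_0>0$ such that for every admissible interval of length at
most $\gamma_0$ and every $G$ we have $\Phi(V)\ge0$. Moreover, if $\Phi(V)<\gamma_0$, then $G$ has
an approximate join with $\omega(G)/2$ factors and error at most $100\,\Phi(V)$.
\end{lemma}

\begin{lemma}\label{l:exact}
If $G$ is a $K_{2r+1}$-free graph on $n$ vertices which has an approximate join with $r$ factors
and error at most $\eps$, then $e(G)\le h_r(n,s)$. In case of equality $G$ is a join of $r$
triangle-free graphs.
\end{lemma}

\subsection{Proof of Lemma~\ref{l:peel}.}
Choose $\gamma_0\le10^{-3}$ so that Corollary~\ref{c:block} holds with $\gamma=2\gamma_0$. We use
induction on $|V|$. The empty graph is trivial, and we may assume $\Phi(V)<\gamma_0$. Let
$q=\omega(G)$.

Let $T$ be a set of least weight $\tau$ that meets all maximum cliques. Every set $\Nb(v)$ meets
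them all, so $\db\ge\tau$ and $Q(V)-Q(V\setminus T)\ge\tau^2$. Since $\Phi(V\setminus T)\ge0$, we
obtain
\[
\gamma_0>\tau^2-(2X-1)\tau+X^2/2-\gamma_0^2/8\,.
\]
For $\tau\le1.06$ and $X\ge5/2$ the right side is smallest at $\tau=1.06$ and $X=5/2$, where it
exceeds $0.008$. Hence $\tau>1.06$.

As $F_X(G)\le\Phi(V)+\gamma_0^2q/8\le2\gamma_0q$, we can take a set $L$ as in
Corollary~\ref{c:block}. Every triangle $S$ of $G$ satisfies
\begin{equation}\label{eq:triangle}
\sum_{v\in S}\db_{V\setminus L}(v)>1.06\,.
\end{equation}
For otherwise some maximum clique $I$ avoids $\bigcup_{v\in S}\Nb(v)\setminus L$, and since
$|I\cap L|\le2$, the clique $(I\setminus L)\cup S$ is too large.

Put
\[
Z=\{z\notin L\colon\db_{V\setminus L}(z)\le1.04\}\,,\qquad U=L\cup Z\,,\qquad R=V\setminus U\,.
\]
By~\eqref{eq:triangle} the set $N(z)\cap L$ is independent for every $z\in Z$. So $d_L(z)\le1$ and
$\db_L(z)\ge1.49$. In view of $\eb(L,Z)\le2\eps\wt L$ this gives $\wt Z\le5\eps$. Consequently the
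values of $\db_R$ on any triangle add up to more than $1.05$. Write $m=\wt U$, $e_L=\eb(L,R)$, and
$e_Z=\eb(Z,R)$.

\begin{claim}\label{cl:U}
We have $Q(U)-(2X-1)m+X_-X_+\ge-1.95\,e_Z$.
\end{claim}

\begin{proof}
Let $Z_1$ and $Z_2$ consist of the vertices of $U$ with $\db_R\ge1/3$ and $\db_R\ge0.52$,
respectively. Both are subsets of $Z$, and $U\setminus Z_1$ is triangle-free. For $v\in L$ the set
$N(v)\cap U\setminus Z_2$ is independent, so $d_U(v)\le1+d_{Z_2}(v)$. On $Z\setminus Z_1$ we have
$d_U\le1+\wt{Z_1}$, and on $Z_1$ we have $d_U\le1+5\eps$. Since $\int_Ld_{Z_2}\le\wt{Z_2}$, it
follows that
\[
\int_Ud_U\le m+\wt{Z_2}+10\eps\wt{Z_1}\le m+1.93\,e_Z\,.
\]
Next, apply Theorem~\ref{thm:tri} to $G[U]$ and its subgraph obtained by deleting the edges that
meet $Z_1$. This gives
\[
\int_Ud_U\le m-\beta(m)+2(1+5\eps)\wt{Z_1}\le m-\beta(m)+7e_Z\,.
\]
Take the convex combination of the two bounds in which the second has the coefficient $X_+-X_-$.
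By~\eqref{eq:adm} we get $\int_Ud_U\le m-(m-X_-)(X_+-m)+1.95\,e_Z$. As $Q(U)=m^2-\int_Ud_U$, this
is the claim.
\end{proof}

Averaging over the edges of $L$, we find an edge $ab$ for which $W=R\cap(\Nb(a)\cup\Nb(b))$
satisfies
\begin{equation}\label{eq:W}
\wt W\le\frac{2\int_Ld_L\db_R}{\int_Ld_L}\le\frac{2.001}X\,e_L\,.
\end{equation}
Also $\wt W\le4\eps$. The set $R'=R\setminus W$ has clique number $q'\le q-2$. By the definition of
$Z$, every $z\in W$ has $\db_{R'}(z)\ge1.04-9\eps$, so $Q(R)\ge Q(R')+2.06\wt W$. Combining this
with $Q(V)=Q(U)+2e_L+2e_Z+Q(R)$ and Claim~\ref{cl:U}, we obtain
\[
\Phi(V)-\Phi(R')\ge2e_L+0.05\,e_Z-(2X-3.06)\wt W+\tfrac12X_-X_+(q-2-q')\,.
\]
By~\eqref{eq:W} and $X\le3$ the subtracted term is at most $1.98\,e_L$. Since $\Phi(R')\ge0$, we
conclude that $q'=q-2$ and
\[
\Phi(V)-\Phi(R')\ge0.02\,(e_L+e_Z)\ge0.01\bigl(\wt W+\eb(U,R)\bigr)\,.
\]
In particular $0\le\Phi(R')\le\Phi(V)<\gamma_0$. Adding the factor $U\supseteq L$ to the
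approximate join that the induction hypothesis provides in $G[R']$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{l:exact}.}
We begin with a way of finding cliques.

\begin{claim}\label{cl:clique}
If for $p$ distinct indices $i$ we are given sets $A_i\subseteq L_i$ of weight at least $1.01$,
then their union contains a clique of order $2p$.
\end{claim}

\begin{proof}
A maximal matching in $A_i$ misses an independent set, so it has at least $s/200$ edges. Choose an
edge from each of these matchings, uniformly and independently. The expected number of non-adjacent
pairs of chosen vertices is at most $200^2\eps<1$.
\end{proof}

Since $G$ is $K_{2r+1}$-free, every vertex $v$ has $d_{L_i}(v)<1.01$ for some $i$. Choose such an
index and put $v$ into $V_i$. In this way we partition $V$ into sets $V_1,\dots,V_r$, whose sizes
we denote by $n_1,\dots,n_r$. A vertex of $U_j\cap V_i$ with $j\ne i$ has $\db_{U_i}\ge1.4$. So the
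set $B=V\setminus\bigcup_i(U_i\cap V_i)$ has weight at most $3\eps$. It follows that $n_i\ge2s$ and
\begin{equation}\label{eq:inner}
d_{V_i}(v)\le1.02\qquad\text{for all }v\in V_i\,.
\end{equation}

For $v\in V_i$ let $\sigma(v)=\db_{V\setminus V_i}(v)$, and put $e=\sum_{i<j}\eb(V_i,V_j)$. If $S$
is a triangle in $V_i$, then by Claim~\ref{cl:clique} its common neighbourhood in some $L_j$ with
$j\ne i$ has weight below $1.01$. Hence
\begin{equation}\label{eq:sigma}
\sum_{v\in S}\sigma(v)>1.4\,.
\end{equation}
Let $Z=\{v\colon\sigma(v)\ge0.1\}$ and $Z^*=\{v\colon\sigma(v)\ge1.1\}$. Each vertex of
$Z\setminus B$ has non-neighbours of weight at least $0.1-3\eps$ in the factors $U_j$ other than
its own, so $\wt Z\le25\eps$. For $v\in V_i$ let $\sigma'(v)$ be the weight of the non-neighbours
of $v$ outside $V_i\cup Z$. Then $\sigma'\ge\sigma-25\eps$ and
\begin{equation}\label{eq:budget}
\int_Z\sigma'+\frac12\int_{V\setminus Z}\sigma'\le e\,.
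\end{equation}

The set $L_i'=(L_i\cap V_i)\setminus Z$ has weight at least $5/2-29\eps$, and all degrees in it are
at least $1-30\eps$. Choose an edge of each $L'_i$ uniformly and independently. Every vertex is
chosen with probability at most $0.81/s$, and with probability at least $1-\eps$ the chosen
vertices form a clique. We condition on this event. Then every vertex is chosen with probability at
most $0.85/s$.

Let $W$ be the set of vertices that have a chosen non-neighbour outside their own part. Each set
$V_i\setminus W$ is triangle-free, and $\Pr(v\in W)\le0.85\,\sigma'(v)$. Form $H_i$ from $G[V_i]$
by deleting
\begin{itemize}
\item all edges that meet $Z^*\cup(Z\cap W)$, and
\item all edges between $Z$ and $W\setminus Z$.
\end{itemize}

We claim that every triangle of $G[V_i]$ loses at least two edges. This is clear if it meets
$Z^*\cup(Z\cap W)$. Otherwise it has a vertex in $W\setminus Z$, and by~\eqref{eq:sigma} its other
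two vertices lie in $Z$; so the claim holds again. Thus the neighbourhoods of $H_i$ are independent
in $G[V_i]$, and Theorem~\ref{thm:tri} gives $e(H_i)\le g(n_i,s)$.

On $Z^*$ we have $1.02\le0.93\,\sigma'$. So by~\eqref{eq:inner} and~\eqref{eq:budget} the expected
number of deleted edges, divided by $s^2$, is at most
\[
1.02\wt{Z^*}+1.02\cdot0.85\int_{Z\setminus Z^*}\sigma'+25\eps\int_{V\setminus Z}\sigma'
\le0.93\,e\,.
\]
Consequently
\[
e(G)\le\sum_{i<j}n_in_j+\sum_ig(n_i,s)-0.07\,es^2\le h_r(n,s)\,.
\]
In case of equality we have $e=0$. Then $G$ is the join of the graphs $G[V_i]$, which are
triangle-free by~\eqref{eq:sigma}. \qed

\section{Proofs of the main results}\label{sec:proofs}

We first check that $h_r(n,s)$ is attained.

\begin{fact}\label{f:lower}
If $2rs\le n\le(3s-1)r$, then $\ex_{2r+1}(n,s)\ge h_r(n,s)$.
\end{fact}

\begin{proof}
Take an optimal partition and put $t_i=3s-n_i$. It minimises
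$\sum_i\bigl(t_i^2+\beta(n_i/s)s^2\bigr)$. If $n_i/s\in[x_k,x_{k+1}]$, then
$\beta(n_i/s)s^2=(s-kt_i)((k+1)t_i-s)\le t_i^2/4$, so every summand lies between $t_i^2$ and
$\frac54t_i^2$.

Suppose that some $t_i\le0$. As $t_1+\dots+t_r\ge r$, there is an index $j$ with $t_j\ge2$. Replace
$t_i$ and $t_j$ by two integers that have the same sum and differ by at most one. Their
contribution is at most $\frac58((t_i+t_j)^2+1)<t_i^2+t_j^2$, a contradiction. So $2s\le n_i<3s$
and $\ex_3(n_i,s)\ge g(n_i,s)$ for all $i$, and we can take the join of $r$ graphs showing this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\min\{\gamma_0/10,\,10^{-8}\}$. We choose an admissible interval of length at most
$\gamma$ and real numbers $m_1,\dots,m_r$ with sum $n/s$ as follows.

If $n\ge(3-\gamma)rs$, take an interval $[X_-,X_+]=[x_k,x_{k+1}]$ containing $n/(rs)$. Choose all
$m_i$ in this interval, and all but at most one of them at its ends. If $|n-x_krs|\le\gamma s$ with
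$k\ge2$, take $X_-=X_+=m_1=\dots=m_{r-1}=x_k$.

In both cases the function $\phi(m)=(m-X_-)(m-X_+)+\beta(m)$ satisfies $\sum_i\phi(m_i)\le2\gamma$,
because $\beta$ is $1$-Lipschitz and vanishes at the critical numbers. Round the numbers $m_is$ to
integers $n_i$ with sum $n$. As $\phi$ is $3$-Lipschitz on $[2.4,3.1]$ and $r\le\gamma s$, we have
$\sum_i\phi(n_i/s)\le5\gamma$.

Now let $G$ be an extremal graph. By Fact~\ref{f:lower} it has at least
$\sum_{i<j}n_in_j+\sum_ig(n_i,s)$ edges, which means that
\[
Q(V)-(2X-1)\wt V+rX_-X_+\le\sum_i\phi(n_i/s)\le5\gamma\,.
\]
The left side equals $\Phi(V)+\frac12X_-X_+(2r-\omega(G))$. So Lemma~\ref{l:peel} shows that
$\omega(G)=2r$, and that $G$ has an approximate join with $r$ factors and error at most
$500\gamma<10^{-5}$. Lemma~\ref{l:exact} and Fact~\ref{f:lower} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The inequality follows from~\eqref{eq:linear}. Put $X=1/(r\alpha)$. If $X\ge3$ or $X$ is critical,
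then $f_3(r\alpha)=r\alpha$, by Brandt's constructions or by the balanced blow-ups of Andr\'asfai
graphs. Joining $r$ copies of the corresponding graphs gives equality. If $X<2$, then Tur\'an's
theorem gives $f_{2r+1}(\alpha)\le1-\frac1{2r}<1-\frac1r+\alpha$.

Finally, suppose that $2<X<3$ and that equality holds. Then the extremal graphs for
$s=\lfloor\alpha n\rfloor$ satisfy $F_X(G)=o(1)$ as $n\to\infty$. By Corollary~\ref{c:block} they
have triangle-free sets $L$ with $\wt L=X+o(1)$ and $\int_L(1-d_L)=o(1)$. Now~\eqref{eq:beta} yields
$\beta(X)=0$, so $X$ is critical.
\end{proof}

Let us illustrate the arithmetic nature of~\eqref{eq:density} for $K_5$. Let $k$ be large and
$1/\alpha=x_{k-1}+x_{k+1}$. We have to minimise $\frac12(m_1-m_2)^2+\beta(m_1)+\beta(m_2)$, and the
pair $(x_{k-1},x_{k+1})$ gives the value $O(k^{-4})$. In any pair that is at least as good, both
entries lie in $[x_{k-1},x_{k+1}]$ and within $O(k^{-4})$ of critical numbers. They cannot both be
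close to $x_k$, because $2x_k-1/\alpha=2/(k^3-k)$. So they are close to $x_{k-1}$ and $x_{k+1}$,
where the linear growth of $\beta$ prevents any improvement. Thus $f_5(\alpha)$ is attained by
joining balanced blow-ups of $\Gamma_{k-1}$ and $\Gamma_{k+1}$, and the graph $\Gamma_k$ between
them is skipped.

We expect the description of the extremal graphs to persist on the intervals not covered here,
which suggests the following stronger form of Conjecture~\ref{conj:main}.

\begin{conj}
If $2rs\le n\le(3s-1)r$, then every $K_{2r+1}$-free graph on $n$ vertices with independence number
at most $s$ and $\ex_{2r+1}(n,s)$ edges is a join of $r$ triangle-free graphs and has $h_r(n,s)$
edges.
\end{conj}

\end{document}
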